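# Unique ergodicity for quasi-invariant measures of hyperbolic flows: optimal regularity and neutral centers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hölder potential for a mixing Anosov flow determines a Jacobian for the strong unstable holonomy, and only one transverse measure has this Jacobian. We find exactly the moduli of continuity for which this remains true whenever the Jacobian is defined. It holds for every modulus $o(1/|\log r|)$ and fails for $1/|\log r|$. We also prove uniqueness for Bowen potentials over systems with Lyapunov stable center stable direction, such as center isometries. For these systems we deduce that a probability, invariant or not, is determined by the corresponding unstable conditionals. Finally, we show that Hölder continuity of the Jacobian alone does not imply uniqueness.

## 1. Introduction and Main Results

This article concerns transverse measures of strong unstable foliations whose Jacobian is prescribed by a potential. Carrasco and Rodriguez-Hertz [CR1, Theorem A] proved that such a measure is unique for Hölder potentials over mixing $C^2$ Anosov flows of codimension one. We determine how much regularity of the potential this phenomenon requires, and we extend it beyond uniform hyperbolicity.

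Let $\Phi$ be a topologically mixing $C^1$ Anosov flow on a closed manifold $M$, and put $f=\Phi_1$. We write $W^u(x)$ and $W^{cs}(x)$ for the strong unstable and center stable leaves, and $W^u(x,r)$, $W^{cs}(x,r)$ for the local leaves of size $r$. Their dimensions are arbitrary.

**Definition 1.1.** A continuous function $\phi:M\to\mathbb R$ is *admissible* if the series
$$c_\phi(x,y)=\sum_{j\ge1}\big(\phi(f^{-j}y)-\phi(f^{-j}x)\big),\qquad y\in W^u(x),$$
converges uniformly on the pairs lying in a common local unstable leaf. It has the *Bowen property* if there are $K,r>0$ such that the sums $S_k\phi=\sum_{j=0}^{k-1}\phi\circ f^j$ satisfy $|S_k\phi(x)-S_k\phi(y)|\le K$ for all $k\geq1$ and $y\in W^{cs}(x,r)$.

**Convention.** When $\varphi$ is a potential for the flow, these terms and the symbol $c_\varphi$ refer to $\tilde\varphi=\int_0^1\varphi\circ\Phi_t\,dt$.

The function $e^{c_\varphi}$ is the Jacobian used in [CR1]. Admissibility only asks that the infinite product defining it converge uniformly.

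**Definition 1.2.** A *transverse measure* $\nu$ consists of a Radon measure on each center stable leaf. Given an additive cocycle $b(x,y)$, $y\in W^u(x)$, we call $\nu$ *$b$-conformal* (or quasi-invariant with Jacobian $e^b$) if
$$\nu(\tau E)=\int_E e^{b(x,\tau x)}\,d\nu(x)$$
for every unstable holonomy $\tau$ and every Borel set $E$ in its domain. Existence and uniqueness always refer to non-zero measures, up to a constant factor.

In arbitrary dimension the following is known.

**Theorem** ([BL], [CR2]). *If $\varphi$ is Hölder, there is a unique $c_\varphi$-conformal measure.*

A *modulus of continuity* is a non-decreasing function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(0^+)=0$. We write $\varphi\in C^\omega$ if $|\varphi(x)-\varphi(y)|\le C\omega(d(x,y))$ for some $C$ and all $x\ne y$. Our main result is the following.

**Theorem A.** *Let $\Phi$ be a topologically mixing $C^1$ Anosov flow and $\omega$ a modulus of continuity. Consider the condition*
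$$\liminf_{T\to\infty}\frac1{\log T}\int_0^T\omega(e^{-t})\,dt=0.\tag{$\star$}$$

1. *If $(\star)$ holds, every admissible $\varphi\in C^\omega$ has a unique $c_\varphi$-conformal measure. This remains true after adding to $\varphi$ any admissible potential with the Bowen property.*
2. *If $(\star)$ fails, some admissible $\varphi\in C^\omega$ has a continuum of mutually singular $c_\varphi$-conformal measures.*

Every $\omega(r)=o(1/|\log r|)$ satisfies $(\star)$, and $1/|\log r|$ does not. The admissible potentials with modulus satisfying $(\star)$ include some without the Bowen property (Remark 5.1). Part 1 also holds, with the same proof, for the mixing metric Anosov flows considered in [CR2].

For Bowen potentials much less hyperbolicity is needed. Let $f$ be a homeomorphism of a compact metric space $M$ with a bracket in the sense of Ruelle [R]. This is a continuous map $(x,y)\mapsto[x,y]$, defined for $d(x,y)\le\epsilon_0$, such that
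$$[x,x]=x,\qquad [[x,y],z]=[x,z],\qquad [x,[y,z]]=[x,z],\qquad f[x,y]=[fx,fy]$$
whenever both sides are defined. Let $W^u(x,r)$ and $W^{cs}(x,r)$ consist of the points $y$ with $d(x,y)<r$ and, respectively, $[x,y]=y$ or $[x,y]=x$. We assume:

- **(H1)** There are $C>0$ and $\lambda\in(0,1)$ with $d(f^{-n}x,f^{-n}y)\le C\lambda^n$ for $n\ge0$ and $y\in W^u(x,\epsilon_0)$.
- **(H2)** For each $\epsilon>0$ there is $r>0$ with $d(f^nx,f^ny)<\epsilon$ for $n\ge0$ and $y\in W^{cs}(x,r)$.
- **(H3)** Every leaf $W^u(x)=\bigcup_{n\ge0}f^nW^u(f^{-n}x,r)$, with $r$ small, is dense.

Given the first two conditions, the third follows from topological mixing. Examples are time-one maps of mixing Anosov or metric Anosov flows, the partially hyperbolic sets of [CPZ] when they are mixing, and center isometries with minimal unstable foliation. Center isometries include regular elements of Anosov actions and time-one maps of frame flows in negative curvature.

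**Theorem B.** *Under (H1)–(H3), every admissible $\phi$ with the Bowen property has a unique $c_\phi$-conformal measure.*

The Bowen property cannot be replaced here by Lipschitz continuity (Example 5.2).

It is asked in [CR1] whether a multiplicative cocycle $J$ over a minimal parabolic flow $h_t$ has a unique conformal probability, meaning one with $\mathrm m(h_tE)=\int_EJ_t\,d\mathrm m$. Uniqueness already fails for Hölder cocycles over the classical horocycle flow.

**Theorem C.** *Every topologically mixing $C^1$ Anosov flow has a cocycle $b$, Hölder continuous on the pairs at bounded unstable distance, with a continuum of mutually singular $b$-conformal measures. For the horocycle flow $h_t$ of a closed hyperbolic surface there is a function $\psi$, Hölder of every exponent less than one, such that $J_t=\exp\int_0^t\psi\circ h_s\,ds$ has a continuum of mutually singular conformal probabilities.*

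The question is repeated in [CR2] for differentiable cocycles. We do not settle uniqueness in that case.

**Equilibrium states.** Let $\mu^u$ be a measurable family of measures, one on each unstable leaf. We call it *uniform* if, for each small $r$, the numbers $\mu^u(W^u(x,r))$ are bounded away from $0$ and $\infty$. Continuous families with full support are uniform. A probability $\mathrm m$ on $M$ *has conditionals $e^{c_\phi}\mu^u$* if, in every foliation box, its conditional measure on the unstable plaque of almost every $x$ is proportional to $e^{c_\phi(x,\cdot)}\mu^u$. Arbitrarily long boxes are allowed.

**Corollary D.** *Let $(f,\phi)$ be as in Theorem B, or let $(f,\phi)=(\Phi_1,\tilde\varphi)$ with $\varphi$ as in Theorem A(1). For every uniform family $\mu^u$, exactly one probability $\mathrm m$ has conditionals $e^{c_\phi}\mu^u$. If there is a constant $P$ with $\mu^u(fE)=\int_Ee^{P-\phi}d\mu^u$ for all Borel subsets $E$ of leaves, then $\mathrm m$ is $f$-invariant.*

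Suppose that $f$ is a $C^2$ center isometry, $\phi$ is Hölder, and the last identity holds with $P$ the pressure. By [CR3, Theorem B], an invariant probability whose unstable conditionals are absolutely continuous with respect to $\mu^u$ is an equilibrium state. The introduction of [CR3] asks whether invariance can be dropped when the conditionals are exactly $e^{c_\phi}\mu^u$. Corollary D shows that it can, provided the unstable foliation is minimal, $\mu^u$ is uniform and $\phi$ has the Bowen property. Hölder potentials that are constant on center leaves have that property.

**Comparison with existing literature.** The case $\varphi=0$ is due to Furstenberg [F], Marcus [M], and Bowen and Marcus [BM]. For Hölder potentials, uniqueness goes back to Babillot and Ledrappier [BL]. Geodesic flows are treated geometrically in [Sc] and, without compactness, in [PPS]. The most general compact result we know is [CR2], for Hölder potentials over mixing metric Anosov flows. For partially hyperbolic systems, [CPZ] and [CR3] prove uniqueness of equilibrium states, which is a statement about invariant measures only.

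On one-sided shifts the picture is classical. Walters [W] treats Bowen potentials. Berbee [B2] proves uniqueness of the Gibbs measure on a full shift when $\sum_n\exp(-\mathrm{var}_1-\dots-\mathrm{var}_n)=\infty$, and $(\star)$ corresponds to imposing this on all multiples of the potential. Non-uniqueness with $\mathrm{var}_n=O(1/n)$ is shown in [JOP]. These results do not give Theorem A by coding, because the flow direction is not contracted and the reduction to a one-sided potential loses regularity.

Our proofs use no coding, but they borrow several ideas. Comparing averages over nearby unstable plaques comes from [M]. Proving uniqueness by showing that extremal measures are comparable is standard in statistical mechanics [BLP]. Random interaction ranges appear in [B1] and [K], and the second moment estimate is the usual one for random coverings [Sh]. The potential in Theorem A(2) is modelled on Hofbauer's [H]. For continuous cocycles over irrational rotations, non-uniqueness is known from [DY] and [CT].

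## 2. Measures along center stable leaves

In Sections 2 and 3 we assume only (H1)–(H3). Local leaves are taken small enough that all the brackets we write are defined.

We first check that mixing implies (H3). Cover $M$ by finitely many small balls $B_i$, and choose $n$ with $f^nB_i\cap B_j\neq\emptyset$ for all $i,j$. If $f^{-n}x\in B_i$ and $y\in B_i\cap f^{-n}B_j$, then $f^n[f^{-n}x,y]$ lies in $W^u(x)$, and it is close to $B_j$ by (H2).

**Notation.** Fix a small $r_0>0$ and put
$$\mathcal U_0=\{(x,y):d(x,y)\le r_0,\ [x,y]=y\},\qquad \mathcal U_n=(f\times f)^n\mathcal U_0\quad(n\geq0).$$
These compact sets exhaust the relation $y\in W^u(x)$, and $\mathcal U_n\subset\mathcal U_{n'}$ when $n'-n$ is large. On $\mathcal U_n$ we have $d(f^{-j}x,f^{-j}y)\le C_n\lambda^j$.

A *cocycle* is a function $b$ on $\bigcup_n\mathcal U_n$, continuous on each $\mathcal U_n$, with $b(x,z)=b(x,y)+b(y,z)$. We write
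$$\|b\|_n=\sup_{\mathcal U_n}|b|,\qquad (b\circ f^k)(x,y)=b(f^kx,f^ky),\qquad \partial G(x,y)=G(y)-G(x).$$
For admissible $\phi$, the series $c_\phi$ converges uniformly on each $\mathcal U_n$, and
$$c_\phi\circ f^k=c_\phi+\partial S_k\phi.\tag{2.1}$$

The *plaques* $W^{cs}(x,r)$, $r\le r_0$, form a basis of a locally compact topology. We call the resulting space $M^{cs}$. For a flow it is the disjoint union of the center stable leaves. Let $C_c$ be its space of compactly supported continuous functions, and $C_c^+$ the non-negative, non-zero ones. Transverse measures are positive functionals on $C_c$, with the topology of pointwise convergence.

A *holonomy* is a homeomorphism between relatively compact open subsets of $M^{cs}$ whose graph lies in some $\mathcal U_n$. If $y\in W^u(x)$ and $n$ is large, then $z\mapsto f^n[f^{-n}z,f^{-n}y]$ is a holonomy near $x$. Every holonomy taking $x$ to $y$ agrees with it near $x$. Conformality is equivalent to
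$$\nu(g)=\int g(\tau x)e^{b(x,\tau x)}d\nu(x)\tag{2.2}$$
for all holonomies $\tau$ and all $g\in C_c$ supported in the range of $\tau$. If $\nu$ is $b$-conformal and $G$ is continuous, then $e^G\nu$ is $(b+\partial G)$-conformal and $f^{-k}_*\nu$ is $(b\circ f^k)$-conformal.

A *box* is a set $B=[V,U]$, where $V=W^{cs}(p,r)$, $U=W^u(p,r)$ and $r$ is small. It is an open neighborhood of $p$ in $M$, homeomorphic to $V\times U$ through the bracket. The *foliation boxes* are the sets $f^nB$, $n\ge0$.

The sets $[V,u]$, $u\in U$, partition $B$. Each is the image of $V$ under a holonomy, and only finitely many meet a given compact subset of $M^{cs}$. Hence, for $b$-conformal $\eta$ and $G\in C_c$,
$$\int_BG\,d\eta=\int_V\sum_{u\in U}G([v,u])\,e^{b(v,[v,u])}\,d\eta(v).\tag{2.3}$$

**Lemma 2.1.** *Given $g,h\in C_c^+$, there are $n$ and $L$ such that $\nu(g)\le Le^{\|b\|_n}\nu(h)$ for every cocycle $b$ and every $b$-conformal $\nu$.*

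*Proof.* The set $O=\{h>\frac12\max h\}$ contains a small plaque $V$. By (H3) every unstable leaf meets a box over $V$, and therefore meets $V$. So $\operatorname{supp}g$ is covered by the domains of finitely many holonomies with range in $O$. Their graphs lie in one $\mathcal U_n$, and each domain has measure at most $e^{\|b\|_n}\nu(O)$. ∎

We next count points in an unstable leaf. Choose $r_1\in(0,r_0)$ so that $(x,y)\in\mathcal U_0$ and $d(x,y)<r_1$ imply $(fx,fy)\in\mathcal U_0$. Call $Q\subset M$ *thin* if $d(x,y)<r_1$ whenever $x,y\in Q$ and $(x,y)\in\mathcal U_0$. Fix a partition of $M$ into $n_0$ sets of diameter less than $r_1$. These sets are thin.

**Lemma 2.2.** *Let $Q_1,Q_2,\dots$ be thin, and put $E(y)=\{j\ge1:f^{-j}y\notin Q_j\}$. For each $p\in M$, plaque $V$ and finite set $E$, at most $n_0^{\#E}$ points $y\in W^u(p)\cap V$ satisfy $E(y)=E$.*

*Proof.* Take two such points $x,y$, and suppose that $f^{-j}x$ and $f^{-j}y$ lie in the same partition element for every $j\in E$. Then they lie in a common thin set for every $j\ge1$. The pair $(f^{-j}x,f^{-j}y)$ belongs to $\mathcal U_0$ for large $j$, and thinness carries this from $j$ to $j-1$. Thus $(x,y)\in\mathcal U_0$, so $[x,y]=y$. Since $x,y\in V$, we also have $[x,y]=x$. ∎

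For a cocycle $b$ and a point $p$, put
$$\nu^b_p=\sum_{y\in W^u(p)}e^{b(p,y)}\delta_y.$$
By the cocycle identity, this is a $b$-conformal measure as soon as it is finite on plaques.

**Proposition 2.3.** *Every admissible $\phi$ has a $c_\phi$-conformal measure.*

*Proof.* Fix $p$, let $d_j(x)=d(f^{-j}x,f^{-j}p)$, and set
$$b_N=\sum_{j=1}^N\partial(\phi\circ f^{-j})-\sum_{j>N}j\,\partial d_j.$$
Then $\|b_N-c_\phi\|_n\to0$ for each $n$. Let $Q_j$ be the ball of radius $r_1/3$ about $f^{-j}p$. For $y\in W^u(p)$ the set $E(y)$ is finite, and $b_N(p,y)\le C(N)-\frac{r_1}3\sum_{j\in E(y)}j$. By Lemma 2.2, for each plaque $V$,
$$\nu_p^{b_N}(V)\le e^{C(N)}\prod_{j\ge1}\big(1+n_0e^{-jr_1/3}\big)<\infty.$$
Normalize these measures to give mass one to a fixed $h\in C_c^+$. By Lemma 2.1 and Tychonoff's theorem they have an accumulation point, and it satisfies (2.2) with $b=c_\phi$. ∎

## 3. A criterion for unique ergodicity

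The criterion below asks for bounded distortion only at a random time. The function $w_k(x)$ should be read as the probability that the time $k$ is selected for the point $x$.

**Proposition 3.1.** *Let $c$ be a cocycle and let $H_k:M\to\mathbb R$, $k\geq1$, be continuous. For $N$ in an infinite subset of $\mathbb N$, let $I_N\subset\mathbb N$ be finite and non-empty, with $\min I_N\to\infty$. Call $S\subset I_N$ large if $\#S\ge\frac12\#I_N$. Suppose that for each $N$ and each large $S$ we are given continuous positive functions $w_k=w_k^{N,S}$ on $M$, $k\in S$. Assume that for some $K,r,\kappa>0$:*

- **(C1)** *$|H_k(x)-H_k(y)|\le K$ for all $k$ and all $y\in W^{cs}(x,r)$;*
- **(C2)** *$\kappa\le\sum_{k\in S}w_k\le1$;*
- **(C3)** *for each $n$, $\|\partial\log w_k\|_n\to0$ as $N\to\infty$, uniformly in $S$ and $k$;*
- **(C4)** *for each $n$, the cocycles $c_k=(c+\partial\log w_k)\circ f^k-\partial H_k$ have $\|c_k\|_n$ bounded uniformly in $N,S,k$.*

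*Then any two $c$-conformal measures are proportional.*

*Proof.* Fix $h\in C_c^+$. By Lemma 2.1, the $c$-conformal measures with $\nu(h)=1$ form a compact convex set, and every non-zero conformal measure has a multiple in it. By the Krein–Milman theorem it suffices to show that it has at most one extreme point. Note that a conformal measure dominated by a multiple of an extreme point is proportional to it.

Put $A=\exp(K+\sup\|c_k\|_0)$ and fix $g\in C_c^+$. We will prove that $\nu(g)\le A^4\nu'(g)$ for any two extreme points $\nu,\nu'$.

*Step 1: comparison with sums that do not depend on the measure.* Given a small $\epsilon>0$, write $G\prec G'$ if $G(x)\le G'(x')$ whenever $x'\in W^{cs}(x,\epsilon)$. Choose functions in $C_c^+$ with
$$g=g_0\prec g_1\prec g_2,\qquad h=h_0\prec h_1\prec h_2.$$
By uniform continuity we can arrange that $g_2\to g$ and $h_2\to h$ uniformly as $\epsilon\to0$, with supports in a fixed compact set.

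Cover $M$ by boxes $[V_i,U_i]$, $1\le i\le\ell$. By (H2) we can take them so small that for $v\in V_i$, $u\in U_i$ and $k\ge0$,
$$(v,[v,u])\in\mathcal U_0,\qquad [v,u]\in W^{cs}(u,r),\qquad f^k[v,u]\in W^{cs}(f^ku,\epsilon).$$
Choose non-zero continuous functions $\sigma_i:V_i\to[0,1]$ and $\rho_i:U_i\to[0,1]$ with compact support, and put $\zeta_i([v,u])=\sigma_i(v)\rho_i(u)$. Extended by zero, the $\zeta_i$ are continuous on $M$, and we may assume $\sum_i\zeta_i\ge1$. Define
$$\Lambda_{k,i}(G)=\sum_{u\in U_i}\rho_i(u)\,e^{H_k(u)}\,G(f^ku),\qquad G\in C_c.$$

Let $\nu$ be $c$-conformal, $S$ large and $k\in S$. The measure $\eta_k=e^{-H_k}f^{-k}_*(w_k\nu)$ is $c_k$-conformal. Put
$$\nu_{k,i}(G)=\nu\big(G\,w_k\,(\zeta_i\circ f^{-k})\big)=\eta_k\big((G\circ f^k)\,e^{H_k}\zeta_i\big).$$
Formula (2.3) and (C1) give
$$A^{-1}\nu_{k,i}(g_0)\le\eta_k(\sigma_i)\,\Lambda_{k,i}(g_1)\le A\,\nu_{k,i}(g_2),\tag{3.1}$$
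and the same inequalities hold for $h_0,h_1,h_2$. By Lemma 2.1 and (C4), there is $L$ independent of $\nu,N,S,k$ such that
$$\eta_k(\sigma_i)\le L\,\eta_k(\sigma_{i'})\qquad\text{for all }i,i'.\tag{3.2}$$

*Step 2: one box for each time is enough.* Let $i(k)$ maximize $\Lambda_{k,i}(g_1)$, and write $\Lambda_k=\Lambda_{k,i(k)}$. These choices depend on neither $\nu$ nor $S$. Given large sets $S_N\subset I_N$ for infinitely many $N$, put
$$F_N=\sum_{k\in S_N}w_k\cdot(\zeta_{i(k)}\circ f^{-k}).$$

**Claim.** *If $\nu$ is extreme, then $F_N\nu$ accumulates at $a\nu$ for some $a>0$.*

We have $0\le F_N\le1$, so an accumulation point exists and is at most $\nu$. For each $n$,
$$\|\partial F_N\|_n\le\max_{k\in S_N}\big(e^{\|\partial\log w_k\|_n}-1\big)+\max_{k\in I_N,\,i}\|\partial(\zeta_i\circ f^{-k})\|_n.$$
This tends to zero by (C3) and (H1). So the accumulation point satisfies (2.2), and by extremality it equals $a\nu$ with $a\geq0$. By (C2), (3.1), (3.2) and the choice of $i(k)$,
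$$\kappa\,\nu(g)\le\sum_{k\in S_N}\sum_i\nu_{k,i}(g_0)\le A\ell L\sum_{k\in S_N}\eta_k(\sigma_{i(k)})\Lambda_k(g_1)\le A^2\ell L\,\nu(g_2F_N).$$
Hence $a>0$, which proves the Claim.

*Step 3: conclusion.* Let $\nu,\nu'$ be extreme, and take $0<t<A^{-2}\nu(g)/\nu(h_2)$. Consider
$$S_N=\{k\in I_N:\Lambda_k(g_1)\le t\Lambda_k(h_1)\}.$$
Suppose that $S_N$ is large for infinitely many $N$. For these $N$, (3.1) gives $\nu(gF_N)\le A^2t\,\nu(h_2F_N)$. The Claim then yields $\nu(g)\le A^2t\,\nu(h_2)$, contrary to the choice of $t$.

So $I_N\setminus S_N$ is large for all but finitely many $N$. Form $F_N$ with these complements. Then (3.1), applied to $\nu'$, gives $t\,\nu'(hF_N)\le A^2\nu'(g_2F_N)$. By the Claim, $t\le A^2\nu'(g_2)$. Letting $t$ increase, we obtain
$$\nu(g)\le A^4\,\nu(h_2)\,\nu'(g_2).$$
The constant $A$ does not depend on $\epsilon$ or $g$. Letting $\epsilon\to0$ gives $\nu\le A^4\nu'$, and so $\nu=\nu'$. ∎

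### 3.1. Cut times

We now construct the weights $w_k$ for potentials that can be approximated well enough by regular ones.

**Proposition 3.2.** *Let $\phi$ be admissible and $\theta\in(\sqrt\lambda,1)$. Suppose there are continuous functions $\phi_m$, $m\ge0$, and numbers $\delta_m\to0$ such that:*

- **(a)** *$0\le\phi-\phi_m\le\delta_m$, and $\liminf_n\frac1{\log n}\sum_{m<n}\delta_m=0$;*
- **(b)** *$\phi_m-\phi_{m-1}\ge(1-\theta)\theta^{m-1}$ for $m\geq1$;*
- **(c)** *$\|\partial(\phi_m\circ f^{-j})\|_n\le C_n\theta^{-m}\lambda^j$ for all $m,n\geq0$ and $j\ge1$;*
- **(d)** *the functions $H_k=\sum_{m=0}^{k-1}\phi_m\circ f^m$ satisfy (C1).*

*Then, for every admissible $\phi'$ with the Bowen property, Proposition 3.1 applies to $c_{\phi+\phi'}$.*

*Proof.* It is enough to treat $\phi'=0$. In general we keep the same weights and add $S_k\phi'$ to $H_k$. This preserves (C1), and by (2.1) it adds the fixed cocycle $c_{\phi'}$ to $c_k$.

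*Choice of scales.* For each $\alpha>0$, the sequence $\sum_{m<n}\delta_m-\alpha\log n$ is unbounded below, so it reaches a new minimum infinitely often. We can therefore choose an infinite set of integers $N$, and numbers $\alpha_N\le\frac14$ tending to zero, such that
$$\sum_{m=n}^{N-1}\delta_m\le\alpha_N\log\frac Nn\qquad(1\le n\le N).\tag{3.3}$$
Let $I_N=\{k\in\mathbb N:N/2<k\le N\}$.

*The weights.* For $x\in M$, let $R_1,\dots,R_N$ be independent non-negative integer random variables with
$$\mathbb P_x(R_j\le m)=\exp\big((\phi_m-\phi)(f^{-j}x)\big)\ge e^{-\delta_m}.$$
We call $k$ a *cut time* if the event $\mathcal C_k=\{R_j\le|j-k|\text{ for }1\le j\le N\}$ occurs. For large $S\subset I_N$ and $k\in S$, define
$$w_k(x)=\mathbb P_x(k\text{ is the largest cut time in }S).$$

*Condition (C2).* The sum of the $w_k(x)$ is the probability that $S$ contains a cut time. By independence,
$$\frac{\mathbb P_x(\mathcal C_k\cap\mathcal C_l)}{\mathbb P_x(\mathcal C_k)\mathbb P_x(\mathcal C_l)}=\prod_{j=1}^N\mathbb P_x\big(R_j\le\max(|j-k|,|j-l|)\big)^{-1}.$$
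The maximum lies between $|k-l|/2$ and $N-1$, and it takes each value at most twice. By (3.3), the ratio is at most $(2N/|k-l|)^{1/2}$ if $k\ne l$, and at most $e^{\delta_0}N^{1/2}$ if $k=l$.

Thus $Y=\sum_{k\in S}\mathbf 1_{\mathcal C_k}/\mathbb P_x(\mathcal C_k)$ has mean $\#S\ge N/4$ and second moment at most $(e^{\delta_0}+6)N^2$. By the Cauchy–Schwarz inequality,
$$\mathbb P_x(Y>0)\ge\frac1{16(e^{\delta_0}+6)}=:\kappa.$$

*A formula for $w_k$.* Suppose $k$ is a cut time and $l>k$. Then $R_j\le l-j$ holds automatically for $j\le k$. So the event defining $w_k$ has the form
$$\{R_j\le k-j\text{ for }j\le k\}\cap\{(R_{k+1},\dots,R_N)\in\mathcal A_k\},$$
where $\mathcal A_k$ is a set of sequences $(m_i)_{i=1}^{N-k}$ with $m_i\le i$. This set does not depend on $x$. It is non-empty, since it contains the sequence $m_i=i$.

Put $a_0=e^{\phi_0}$ and $a_m=e^{\phi_m}-e^{\phi_{m-1}}$, so that $\mathbb P_x(R_j=m)=(a_me^{-\phi})(f^{-j}x)$. Independence gives
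$$\log w_k=(H_k+\log q_k)\circ f^{-k}-\sum_{j=1}^N\phi\circ f^{-j},\qquad q_k=\sum_{(m_i)\in\mathcal A_k}\prod_{i=1}^{N-k}a_{m_i}\circ f^{-i}.\tag{3.4}$$
By (b), $a_m\ge C^{-1}\theta^m$. In particular $w_k$ is positive and continuous. Together with (c), this bound gives
$$\|\partial(\log a_m\circ f^{-j})\|_n\le C_n'\theta^{-2m}\lambda^j.$$
We apply it to each product in $q_k$. Since $m_i\le i$ and $\lambda<\theta^2$, for every $s\ge0$,
$$\|\partial(\log q_k\circ f^{-s})\|_n\le C_n'\sum_{i\ge1}\theta^{-2i}\lambda^{i+s}=C_n''\lambda^s.\tag{3.5}$$

*Condition (C4).* By (3.4),
$$c_k=c_\phi\circ f^{k-N}+\partial\log q_k.$$
The first term is a tail of the uniformly convergent series $c_\phi$. The second is bounded by (3.5).

*Condition (C3).* Rewrite (3.4) as
$$\log w_k=\sum_{1\le j\le k/2}(\phi_{k-j}-\phi)\circ f^{-j}+\sum_{k/2<j\le k}\phi_{k-j}\circ f^{-j}-\sum_{k/2<j\le N}\phi\circ f^{-j}+\log q_k\circ f^{-k}.$$
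Since $k>N/2$, the first sum has absolute value at most $\alpha_N\log4$, by (3.3). For the other three terms we estimate $\|\partial(\cdot)\|_n$. The second contributes at most $C_n\sum_{j>k/2}(\lambda/\theta)^j$, by (c). The third tends to zero by admissibility. The fourth contributes at most $C_n''\lambda^k$, by (3.5). All four bounds tend to zero uniformly in $S$ and $k$. ∎

## 4. Proof of uniqueness

In both theorems, existence is given by Proposition 2.3.

*Proof of Theorem B.* Apply Proposition 3.1 with $I_N=\{N\}$, $w_N=1$ and $H_k=S_k\phi$. Condition (C1) is the Bowen property, and $c_k=c_\phi$ by (2.1). ∎

*Proof of Theorem A(1).* Besides (H1)–(H3), we use two properties of the flow, both shared by metric Anosov flows. They hold for a suitable common $\lambda<1$.

- On $\mathcal U_n$ we have $d(\Phi_{-t}x,\Phi_{-t}y)\le C_n\lambda^t$ for $t\geq0$.
- For small $r$, each $y\in W^{cs}(x,r)$ equals $\Phi_sz$, where $|s|\le1$ and $d(\Phi_tx,\Phi_tz)\le C\lambda^t$ for $t\ge0$.

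It suffices to check (a)–(d) of Proposition 3.2 for $\phi=\tilde\varphi$. Fix $\theta\in(\sqrt\lambda,1)$, put $D=2\|\varphi\|_\infty+1$, and define
$$\psi_m(x)=\min_{y\in M}\{\varphi(y)+D\theta^{-m}d(x,y)\}.$$
These functions are non-decreasing in $m$, bounded by $\|\varphi\|_\infty$, and $D\theta^{-m}$-Lipschitz. The minimum is attained within distance $\theta^m$ of $x$, so
$$0\le\varphi-\psi_m\le\omega_m:=C\omega(\theta^m).$$

To control the flow direction we change the approximation only rarely. Let $m_0=0$, and let $m_{i+1}$ be the first $m$ with $\omega_m\le\frac12\omega_{m_i}$. For $m_i\le m<m_{i+1}$ write $\bar m=m_i$. Then
$$\omega_{\bar m}\le2\omega_m,\qquad\sum_m\|\psi_{\overline{m+1}}-\psi_{\bar m}\|_\infty\le\sum_i\omega_{m_i}\le2\omega_0.\tag{4.1}$$
Set
$$\phi_m=\int_0^1\psi_{\bar m}\circ\Phi_t\,dt-\theta^m,\qquad\delta_m=2\omega_m+\theta^m.$$
Comparing $\sum_{m<n}\omega(\theta^m)$ with the integral in $(\star)$ gives (a). Monotonicity gives (b), and the Lipschitz bound gives (c).

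For (d), write $y=\Phi_sz$ as above. First,
$$|H_k(x)-H_k(z)|\le CD\sum_{m\ge0}(\lambda/\theta)^m.$$
Second,
$$\frac d{ds}H_k(\Phi_sz)=\sum_{m=0}^{k-1}\big(\psi_{\bar m}(\Phi_{m+1+s}z)-\psi_{\bar m}(\Phi_{m+s}z)\big).$$
Summation by parts and (4.1) bound the absolute value of this derivative by $2\|\varphi\|_\infty+2\omega_0$. This proves (d). ∎

*Proof of Corollary D.* Write $c=c_\phi$. Let $B$ be a foliation box, $V$ one of its center stable plaques, and $P_v$ the unstable plaque through $v\in V$. Since $\mu^u$ is uniform, the function $Z(v)=\int_{P_v}e^{c(v,\cdot)}d\mu^u$ is bounded, and locally bounded away from zero. So $\mathrm m$ has the required conditionals in $B$ exactly when
$$\mathrm m|_B=\int_V\big(e^{c(v,\cdot)}\mu^u|_{P_v}\big)\,d\nu_V(v)\tag{4.2}$$
for a Radon measure $\nu_V$. Necessarily $\nu_V$ is $Z^{-1}$ times the projection of $\mathrm m|_B$ to $V$.

Formula (4.2) persists in sub-boxes. Any two foliation boxes containing a point have a common sub-box around it. Hence the measures $\nu_V$ define a single transverse measure $\nu$. Comparing (4.2) for two center stable plaques of one box shows that $\nu$ is $c$-conformal for the holonomy between them. Every holonomy is locally of this kind, so $\nu$ is $c$-conformal.

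Conversely, if $\nu$ is $c$-conformal, the measures (4.2) agree on overlaps and define a finite measure on $M$. Existence and uniqueness of $\mathrm m$ thus follow from those of $\nu$.

Under the last hypothesis, (2.1) shows that $f$ pulls $e^{c(fx,\cdot)}\mu^u$ back to $e^{P-\phi(x)}e^{c(x,\cdot)}\mu^u$. So $f^{-1}_*\mathrm m$ has the same conditionals as $\mathrm m$, and the two are equal. ∎

## 5. Proof of non-uniqueness

Let $\Phi$ be a mixing $C^1$ Anosov flow and $\gamma$ a periodic orbit. For distinct $p,p'\in\gamma$, the function $t\mapsto d(\Phi_{-t}p,\Phi_{-t}p')$ is positive and periodic. Hence the leaves $W^u(p)$, $p\in\gamma$, are pairwise disjoint.

By compactness of $\mathcal U_0$, it follows that a small neighborhood $Q$ of $\gamma$ is thin. We use Lemma 2.2 with $Q_j=Q$ for all $j$. The set $E(y)$ is finite whenever $y\in W^u(p)$ and $p\in\gamma$.

Fix a smooth $\chi:M\to[0,1]$ that equals $0$ on $\gamma$ and $1$ outside $Q$. Choose $a>0$ such that $\Phi_{-t}$ is $e^{an}$-Lipschitz for all integers $n\geq1$ and $0\le t\le n$.

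*Proof of Theorem A(2).* Let $\Omega(T)=\int_0^T\omega(e^{-t})dt$. Since $(\star)$ fails, there is $\kappa>0$ with $\Omega(T)\ge\kappa\log T$ for large $T$.

This forces $\omega(r)\ge\sqrt r$ for small $r$. Indeed, if $\omega(e^{-t})<e^{-t/2}$ with $t$ large, then $\kappa t/2\le\Omega(e^{t/2})\le\Omega(t)+1$. That is impossible, because $\Omega(t)=o(t)$.

Define
$$e_n=\omega(e^{-2an}),\qquad\chi_n=\max_{0\le t\le n}\chi\circ\Phi_{-t},\qquad\varphi=-\sum_{n\ge1}(e_n-e_{n+1})\chi_n.\tag{5.1}$$
Then $\varphi\le0$, and $\varphi=0$ on $\gamma$. If $e^{-2an}\le d(x,y)<e^{-2a(n-1)}$, splitting the sum at $n$ gives
$$|\varphi(x)-\varphi(y)|\le e_n+Ce^{an}d(x,y)\le\omega(d(x,y))+C'\sqrt{d(x,y)}.$$
So $\varphi\in C^\omega$. On $\mathcal U_0$ we have $|\chi_n(\Phi_{-t}x)-\chi_n(\Phi_{-t}y)|\le C\lambda^t$, uniformly in $n$. So $\varphi$ is admissible.

Put $s_\ell=e_1+\dots+e_\ell$. It is positive and at least $\frac1{2a}\big(\Omega(2a(\ell+1))-\Omega(2a)\big)$. Hence $s_\ell\ge\kappa'\log(\ell+1)$ for some $\kappa'>0$ and all $\ell\ge1$. Choose $\beta$ so large that
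$$n_0\sum_{\ell\ge1}e^{-\beta s_\ell}<1.$$

Let $p\in\gamma$ and $y\in W^u(p)$. Write $E(y)=\{j_1<\dots<j_q\}$ and $j_0=0$. If $j\in E(y)$ and $0\le t\le n$, then $\chi_m(\Phi_{t-j}y)=1$ for all $m\ge n$, so $\varphi(\Phi_{t-j}y)\le-e_n$. Therefore
$$c_\varphi(p,y)=\int_0^\infty\varphi(\Phi_{-t}y)\,dt\le-\sum_{i=1}^qs_{j_i-j_{i-1}}.$$
By Lemma 2.2, for $b=c_{\beta\varphi}$ and every plaque $V$,
$$\nu^b_p(V)\le\sum_{q\ge0}\Big(n_0\sum_{\ell\ge1}e^{-\beta s_\ell}\Big)^q<\infty.$$
The measures $\nu_p^b$, $p\in\gamma$, are thus conformal for the potential $\beta\varphi$, and they are carried by disjoint leaves. ∎

**Remark 5.1.** Take $\omega(r)=1/(|\log r|\log|\log r|)$ near zero, which satisfies $(\star)$. Formula (5.1) still defines an admissible potential in $C^\omega$. Let $z\notin Q$ lie on the strong stable leaf of $p\in\gamma$. Then $S_\ell\tilde\varphi(z)\le-s_\ell\to-\infty$, while $S_\ell\tilde\varphi(p)=0$. So this potential does not have the Bowen property, and Theorem A(1) is not contained in Theorem B.

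*Proof of Theorem C.* Let
$$b=-\sum_{j\ge1}j\,\partial(\chi\circ f^{-j}).$$
On $\mathcal U_n$, the $j$-th term is bounded by $C_nj\lambda^j$ and is $Cje^{aj}$-Lipschitz. So $b$ is $\alpha$-Hölder there whenever $\lambda^{1-\alpha}e^{a\alpha}<1$. For $p\in\gamma$ we have $b(p,y)\le-\sum_{j\in E(y)}j$. Lemma 2.2 gives
$$\nu^b_p(V)\le\prod_{j\ge1}(1+n_0e^{-j})<\infty,$$
which proves the first assertion.

For the geodesic flow of a closed hyperbolic surface, let $X$ generate $h_t$. Since $f^{-j}h_t=h_{te^{-j}}f^{-j}$,
$$b(x,h_tx)=\int_0^t\psi(h_sx)\,ds,\qquad\psi=-\sum_{j\ge1}je^{-j}(X\chi)\circ f^{-j}.$$
The map $f^{-j}$ is $Ce^j$-Lipschitz, so $\psi$ is Hölder of every exponent less than one. Formula (4.2), with the cocycle $b$ and $\mu^u=dt$, turns $\nu^b_p$ into the measure $\int_{\mathbb R}e^{b(p,h_tp)}\delta_{h_tp}\,dt$, which is therefore finite. By the cocycle identity it is $J$-conformal. Different points $p\in\gamma$ give measures on different orbits. ∎

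**Example 5.2.** Let $\xi$ be a quadratic irrational and let $\sigma$ be the shift. On $\{0,1\}^{\mathbb Z}\times\mathbb R/\mathbb Z$ consider
$$f(x,t)=(\sigma x,\,t+\xi x_0),\qquad \phi(x,t)=-\beta\,(x_0+\|2t\|),$$
where $\beta\ge1$ and $\|\cdot\|$ is the distance to $\mathbb Z$. The bracket takes the negative coordinates and $t$ from the first point, and the remaining coordinates from the second. Conditions (H1) and (H2) are immediate. Condition (H3) holds because changing the remote past within a leaf moves $t$ through arbitrarily many consecutive multiples of $\xi$.

Let $p$ be one of the fixed points $(0^\infty,0)$ and $(0^\infty,\frac12)$. A point of $W^u(p)$ in a given plaque $V$ is determined by the number $n$ of ones in its past and the number of zeros following each of them before time zero. A zero following the $i$-th one has weight $e^{-\beta\|2i\xi\|}$. Therefore
$$\nu_p^{c_\phi}(V)\le\sum_{n\ge0}e^{-\beta n}\prod_{i=1}^n\frac2{\|2i\xi\|}.$$
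The points $2i\xi$, $0\le i\le n$, are $\kappa/n$-separated for some $\kappa>0$. So $\prod_{i=1}^n\|2i\xi\|\ge n!\,(\kappa/2n)^n\ge(\kappa/2e)^n$, and the series converges for large $\beta$. This Lipschitz potential thus has two mutually singular conformal measures.
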